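\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\conf}{conf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\eps}{\varepsilon}

\title{Subcube Partitions Have Short Proofs of Depth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A partition of $\{0,1\}^n$ into subcubes is the same thing as an unsatisfiable \emph{hitting formula}. The usual proof that disjoint subcubes cover the cube adds up their volumes, and the standard proof systems previously shown to refute hitting formulas in polynomial size are all able to count.

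We show that counting is unnecessary. Every unsatisfiable hitting formula has a polynomial-size refutation in DNF resolution. Even resolution suffices, once the suffixes of the clauses are given names. Consequently, Frege proofs with lines of depth two p-simulate the proof system \textsc{Hitting}. Only quasi-polynomial bounds were known at any constant depth.

The simulation extends to covers in which each point lies in a bounded number of subcubes.
\end{abstract}

\section{Introduction}

A \emph{subcube partition} cuts $\{0,1\}^n$ into disjoint faces. If we write faces as words over $\{0,1,*\}$, then one such partition is
\[
 000,\quad 111,\quad 10{*},\quad {*}10,\quad 0{*}1 .
\]
Replacing each subcube by the clause which is false exactly on it, we get an unsatisfiable CNF, in this case
\[
 (x_1 \lor x_2 \lor x_3) \land (\bar x_1 \lor \bar x_2 \lor \bar x_3) \land (\bar x_1 \lor x_2) \land (\bar x_2 \lor x_3) \land (x_1 \lor \bar x_3).
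\]
The CNFs arising in this way are the unsatisfiable \emph{hitting formulas}. Their unsatisfiability is easy to verify by counting: the subcubes are pairwise disjoint, and their volumes sum to $2^n$~\cite{Iwama}.

Peitl and Szeider~\cite{PS} asked how hard these formulas are for resolution. They showed that the difficulty lies in the \emph{irreducible} partitions of Kullmann and Zhao~\cite{KZ}, those which cannot be assembled from smaller ones. Filmus et al.~\cite{ISP} constructed many infinite families of irreducible partitions, so no finite stock of building blocks accounts for all hitting formulas. Filmus, Hirsch, Riazanov, Smal and Vinyals~\cite{FHRSV} turned hitting formulas into a proof system, \textsc{Hitting}. They p-simulated it by Extended Frege, and conjectured that much more efficient simulations exist. This leads to the following questions:
\begin{itemize}
\item Can hitting formulas be refuted in polynomial size without counting, say in bounded-depth Frege?
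\item If so, how little is it enough to add to resolution?
\item What happens if the subcubes are allowed to overlap a little?
\end{itemize}

We answer the first two questions in Section~\ref{sec:partitions}. Every unsatisfiable hitting formula of width $w$ has a polynomial-size refutation in $\mathrm{Res}(w)$, the extension of resolution whose lines are DNFs of width $w$. The polynomial does not depend on $w$, and the refutation can be found in deterministic polynomial time. In particular, DNF resolution p-simulates \textsc{Hitting}. More is true: if we fix any order of the variables and break each clause into clauses of width three by Tseitin's definitions along that order, then the resulting formula has a polynomial-size \emph{resolution} refutation.

The proof has two parts. Section~\ref{sec:rule} gives a local rule, which infers that a point is covered from the fact that logarithmically many of its neighbors are. Section~\ref{sec:compression}, the main part, shows that a polynomial number of points can be inferred by this rule from half as many. Section~\ref{sec:refutation} combines the two, reading the coordinates one by one while keeping polynomially many representative prefixes.

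Section~\ref{sec:covers} answers the third question. If $m$ subcubes cover every point of $\{0,1\}^n$ at least once and at most $k$ times, then the corresponding CNF has a DNF resolution refutation of size $(mn)^{O(k^6)}$.

Our exponents are very large, and we have not tried to optimize them. We do not address the size of resolution refutations in the original variables.

\subsection*{Background}

Tree-like resolution simulates \textsc{Hitting} quasi-polynomially but not polynomially~\cite{FHRSV}. Two polynomial simulations have appeared since the one by Extended Frege. Uezato and Sonoda~\cite{US} gave one in $\mathsf{TC}^0$-Frege, and Braulov, Filmus and Smal~\cite{BFS} gave one in unary Nullstellensatz with dual variables. All three target systems have short refutations of the bijective pigeonhole principle, which is exponentially hard for bounded-depth Frege~\cite{KPW,PBI}. Thus none of them can be translated efficiently into bounded depth. Our theorem strengthens the simulations by Extended Frege and $\mathsf{TC}^0$-Frege, and is complementary to the one by Nullstellensatz.

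Keeping a small set of representative prefixes is the scheme of the identity test of Raz and Shpilka~\cite{RS}, used for \textsc{Hitting} in~\cite{FHRSV,US}. There the representatives form a linear basis; our contribution is a combinatorial substitute for linear algebra. The local rule rests on the tournament argument which bounds sensitivity by unambiguous certificate complexity, as in Ben-David, Hatami and Tal~\cite{BHT}. The predictor of Section~\ref{sec:betting} adapts the multiplicative updates of Littlestone~\cite{Littlestone} and the abstaining experts of Freund et al.~\cite{FSSW}. The system $\mathrm{Res}(w)$ is due to Kraj\'{\i}\v{c}ek~\cite{Krajicek}, and its relation to resolution with names for conjunctions appears in Atserias and Bonet~\cite{AB}.

\section{Subcube partitions}
\label{sec:partitions}

Throughout the paper, $F \subseteq \{0,1,*\}^n$ is a set of $m$ subcubes, where $m,n \ge 2$. Logarithms are binary, and
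\[
 \lambda = \bigl\lceil \log\bigl((mn+2)(n+1)\bigr) \bigr\rceil,
\]
so that $2^{O(\lambda)} = (mn)^{O(1)}$. For $p,q \in \{0,1\}^t$, let $\Delta(p,q)$ be the set of coordinates on which they differ. We write $p \oplus Y$ for $p$ with the coordinates in $Y$ flipped, and $p \oplus i$ for $p \oplus \{i\}$.

\begin{definition}[Conflicts]
A word $s$ over $\{0,1,*\}$ \emph{mentions} the coordinates in $\supp(s) = \{i : s_i \ne *\}$. If $p \in \{0,1\}^t$ is no longer than $s$, then
\[
 \conf(s,p) = \{ i \in [t] : s_i = 1-p_i \}.
\]
We call $s$ \emph{consistent} with $p$ if this set is empty.
\end{definition}

\begin{definition}[DNF resolution]
The lines of \emph{DNF resolution} are DNFs. The axioms are $x \lor \bar x$ and the empty term. For DNFs $A,B$, terms $T,T'$ and literals $z_i$, the rules are weakening, $\land$-elimination, $\land$-introduction and cut:
\[
 \frac{A}{A \lor T} \qquad
 \frac{A \lor (T \land T')}{A \lor T} \qquad
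 \frac{A \lor T \quad B \lor T'}{A \lor B \lor (T \land T')} \qquad
 \frac{A \lor \bigwedge_i z_i \quad B \lor \bigvee_i \bar z_i}{A \lor B}.
\]
In $\mathrm{Res}(w)$, all terms have at most $w$ literals.
\end{definition}

We also allow weakening in resolution, from which it can be removed in polynomial time. Write $x^1 = x$, $x^0 = \bar x$ and $x^* = 1$.

\begin{definition}[Chain encoding]
For $s \in F$ and $0 \le t \le n$, introduce a variable $y_{s,t}$, standing for the term $T_{s,t} = \bigwedge_{i>t} x_i^{s_i}$. The \emph{defining clauses} are the unit clauses $y_{s,n}$ and the clauses of width at most three expressing
\[
 y_{s,t-1} \leftrightarrow (x_t^{s_t} \land y_{s,t}) \qquad (t \in [n]).
\]
The \emph{chain encoding} of $F$ consists of the defining clauses and the unit clauses $\bar y_{s,0}$.
\end{definition}

Here is our main result.

\begin{theorem} \label{thm:main}
Given a subcube partition $F$, one can construct in deterministic time $(mn)^{O(1)}$ a resolution derivation of $\bigvee_{s \in F} y_{s,0}$ from the defining clauses, and hence a resolution refutation of the chain encoding of $F$.
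\end{theorem}

A \textsc{Hitting} refutation of a CNF is an unsatisfiable hitting formula all of whose clauses are weakenings of clauses of the CNF. The system \textsc{Hitting Res}~\cite{FHRSV} extends resolution by inferring $C_1 \lor \dots \lor C_m$ from the clauses $C_i \lor H_i$ whenever $H_1 \land \dots \land H_m$ is an unsatisfiable hitting formula.

\begin{corollary} \label{cor:main}
Every unsatisfiable hitting formula with $m$ clauses, $n$ variables and width $w$ has a $\mathrm{Res}(w)$ refutation which can be constructed in time $(mn)^{O(1)}$. DNF resolution p-simulates \textsc{Hitting} and \textsc{Hitting Res}.
\end{corollary}
\begin{proof}
In the refutation of Theorem~\ref{thm:main}, replace $y_{s,t}$ by $T_{s,t}$, and $\bar y_{s,t}$ by the disjunction of the negated literals of $T_{s,t}$. Resolution steps become cuts. The defining clauses become DNFs which follow from the axioms by $O(n)$ steps of $\land$-introduction and weakening. The clauses $\bar y_{s,0}$ become the clauses of the hitting formula. This proves the first claim.

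To simulate \textsc{Hitting}, obtain the hitting formula by weakening and refute it. To simulate an inference of \textsc{Hitting Res}, add $C_1 \lor \dots \lor C_m$ to every line of the refutation of $H_1 \land \dots \land H_m$.
\end{proof}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:refutation}, using the rule of Section~\ref{sec:rule} and a combinatorial theorem whose proof occupies Section~\ref{sec:compression}.

\subsection{A local rule}
\label{sec:rule}

For $p \in \{0,1\}^t$ and $i \in [t]$, define
\[
 \Cov(p) = \bigvee_{s \in F \,:\, \conf(s,p) = \emptyset} y_{s,t},
 \qquad
 F_i(p) = \{ s \in F : \conf(s,p) = \{i\} \}.
\]
The clause $\Cov(p)$ asserts that the point $p\,x_{t+1} \ldots x_n$ is covered. Every member of $F_i(p)$ is consistent with $p \oplus i$. Conversely, a member of $F$ consistent with $p \oplus i$ is either consistent with $p$ or belongs to $F_i(p)$.

Fix a parameter $\eps$ such that $1/\eps \ge 2$ is an integer.

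\begin{definition}[Free set]
A non-empty set $X \subseteq [t]$ is \emph{free} at $p \in \{0,1\}^t$ if there is a probability distribution $\mu$ on $X$ such that $\mu(\supp(s)) \le \eps$ for all $i \in X$ and $s \in F_i(p)$.
\end{definition}

Our rule infers $\Cov(p)$ from the clauses $\Cov(p \oplus i)$, where $i$ ranges over a free set. To derive it, we first replace $\mu$ by a short list, using a standard sampling argument~\cite{LY}.

\begin{lemma} \label{lem:sample}
Let $X$ be free at $p$, and let $r$ be the least power of two with $r \ge \lambda/\eps$. There is a list $i_1,\dots,i_r \in X$, possibly with repetitions, such that each $s \in \bigcup_{i \in X} F_i(p)$ mentions at most $3\eps r$ of its entries.
\end{lemma}
\begin{proof}
Draw the entries independently from $\mu$, and let $N_s$ be the number of entries mentioned by $s$. Then $\mathbb{E} \sum_s 2^{N_s} \le m(1+\eps)^r \le 2^{3\eps r}$. Any list on which the sum is at most its expectation will do. Given $\mu$, the method of conditional expectations finds one.
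\end{proof}

Choose a subcube $s_u \in F_{i_u}(p)$ for each $u \in [r]$. If $\eps$ is small, then by averaging there are $u,v$ such that $s_u$ does not mention $i_v$ and $s_v$ does not mention $i_u$. Resolution cannot afford to go over all choices of the $s_u$. The next lemma finds such a pair from only $O(r)$ bits of information about them. Only the case $k=1$ is needed in this section.

\begin{lemma} \label{lem:protocol}
Let $k \ge 1$ and let $r$ be a power of two. Suppose that each player $(j,u) \in \{0,\dots,k\} \times [r]$ privately holds a set $S_{j,u} \subseteq [r]$ of size at most $\frac{r}{2k(k+1)}$. There is a deterministic protocol in which the players broadcast $O(k^2 \log(k+1)\, r)$ bits in total, and which outputs $u_0,\dots,u_k \in [r]$ such that $u_{j'} \notin S_{j,u_j}$ whenever $j \ne j'$.
\end{lemma}
\begin{proof}
The players maintain intervals $I_0,\dots,I_k$, initially equal to $[r]$. Let $\rho$ be the expected number of ordered pairs $j \ne j'$ with $u_{j'} \in S_{j,u_j}$, when the $u_j \in I_j$ are independent and uniform. Initially $\rho \le 1/2$.

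In round $g = 1,\dots,\log r$, each interval is cut into halves. Each player $(j,u)$ with $u \in I_j$ announces the density of $S_{j,u}$ in both halves of each $I_{j'}$, $j' \neq j$, rounded up to a multiple of $\frac{2^{-g}}{2k(k+1)}$. For each way of keeping one half of every interval, this gives an upper estimate for the new value of $\rho$, with error at most $2^{-g-1}$. The players keep the halves with the smallest estimate. Since the possible new values average to the old one, $\rho$ grows by at most $2^{-g-1}$.

At the end the intervals are singletons and $\rho < 1$, so $\rho = 0$. Round $g$ takes $O(k^2 r 2^{-g}(g + \log(k+1)))$ bits, and summing over $g$ gives the bound.
\end{proof}

We can now derive the rule.

\begin{lemma} \label{lem:rule}
Let $F$ be a subcube partition and let $\eps = 1/12$. If $X$ is free at $p \in \{0,1\}^t$, then $\Cov(p)$ has a resolution derivation of size $2^{O(\lambda)}$ from the defining clauses and the clauses $\Cov(p \oplus i)$, $i \in X$. Given $\mu$, it can be constructed in polynomial time.
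\end{lemma}
\begin{proof}
For $G \subseteq F$, write $y(G) = \bigvee_{s \in G} y_{s,t}$. We use the following inference:
\begin{itemize}
\item[($*$)] From $C \lor y(G)$ and $C \lor y(G')$ infer $C$, provided that any $s \in G$ and $s' \in G'$ are distinct and consistent with a common point of $\{0,1\}^t$.
\end{itemize}
It takes $(mn)^{O(1)}$ steps. Indeed, such $s,s'$ are disjoint, so they have opposite bits at some coordinate, necessarily beyond $t$. The defining clauses therefore yield $\bar y_{s,t} \lor \bar y_{s',t}$. Resolving these clauses with $C \lor y(G')$ gives $C \lor \bar y_{s,t}$ for each $s \in G$, and resolving those with $C \lor y(G)$ gives $C$.

Take the list of Lemma~\ref{lem:sample}. For each $u$, the clause $\Cov(p) \lor y(F_{i_u}(p))$ is a weakening of $\Cov(p \oplus i_u)$. In particular, we may assume that no $F_{i_u}(p)$ is empty.

Run the protocol of Lemma~\ref{lem:protocol} with $k=1$. The input of player $(j,u)$ is a subcube $s \in F_{i_u}(p)$, and the player uses the set $\{v : i_v \in \supp(s)\}$, of size at most $r/4$. Discard the nodes of the protocol tree which no input reaches. There remain $2^{O(\lambda)}$ nodes, and the inputs reaching a node $\nu$ form a product of non-empty sets $G_{j,u} \subseteq F_{i_u}(p)$. Going from the leaves to the root, we derive
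\[
 C_\nu = \Cov(p) \lor \bigvee_{j,u} y\bigl(F_{i_u}(p) \setminus G_{j,u}\bigr).
\]
At the root this is $\Cov(p)$.

Suppose that $\nu$ is a leaf with output $u,v$, and let $s \in G_{0,u}$, $s' \in G_{1,v}$. Then $s$ mentions $i_u$ but not $i_v$, while $s'$ mentions $i_v$ but not $i_u$. Hence $s \ne s'$, and both are consistent with $p \oplus \{i_u,i_v\}$. The clauses $C_\nu \lor y(G_{0,u})$ and $C_\nu \lor y(G_{1,v})$ are weakenings of $\Cov(p \oplus i_u)$ and $\Cov(p \oplus i_v)$, so ($*$) gives $C_\nu$.

Suppose that $\nu$ has two children, the speaker's set $G_{j,u}$ being split into $G$ and $G'$. The clauses of the children are $C_\nu \lor y(G')$ and $C_\nu \lor y(G)$. All members of $G_{j,u}$ are consistent with $p \oplus i_u$, so ($*$) applies again. A node with only one child has the same clause as that child.
\end{proof}

\subsection{The refutation}
\label{sec:refutation}

In view of Lemma~\ref{lem:rule}, what remains is a question about points of the cube.

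\begin{definition}[Generation]
A set $B \subseteq \{0,1\}^t$ \emph{generates} $A \subseteq \{0,1\}^t$ in $N$ steps if there is a sequence of at most $N$ points which includes all of $A$ and has the following property. Each point $p$ of the sequence either lies in $B$, or has a free set $X$ such that all points $p \oplus i$, $i \in X$, occur earlier.
\end{definition}

The next theorem holds for an arbitrary set $F$ of subcubes, which need be neither disjoint nor covering. Its implied constants are absolute.

\begin{theorem}[Compression] \label{thm:compression}
There is $K = 2^{O(\lambda/\eps^2)}$, depending only on $\lambda$ and $\eps$, such that for all $t \in [n]$, every $A \subseteq \{0,1\}^t$ of size at most $2K$ is generated in $2^{O(\lambda/\eps^2)}$ steps by a set $B$ of size at most $K$. The set $B$, the sequence, the free sets and their distributions can be computed in time $2^{O(\lambda/\eps^2)}$.
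\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps = 1/12$. Let $A_0$ consist of the empty word, and obtain $A_t \subseteq \{0,1\}^t$ by applying Theorem~\ref{thm:compression} to $A_{t-1} \times \{0,1\}$. Thus $|A_t| \le K$ for all $t$. For $t = n,n-1,\dots,0$, we derive $\Cov(a)$ for every $a \in A_t$.

If $a \in A_n$, then some $s \in F$ contains $a$, and $\Cov(a)$ is a weakening of the defining clause $y_{s,n}$.

Suppose that we have dealt with $A_t$. Applying Lemma~\ref{lem:rule} along the generating sequence, we get $\Cov(a0)$ and $\Cov(a1)$ for all $a \in A_{t-1}$. For each $s$ consistent with $a0$, the clause $x_t \lor \bar y_{s,t} \lor y_{s,t-1}$ is a defining clause or a weakening of one. Resolving these clauses with $\Cov(a0)$ and weakening, we get $x_t \lor \Cov(a)$. In the same way we get $\bar x_t \lor \Cov(a)$, and hence $\Cov(a)$.

For $t = 0$ the derived clause is $\bigvee_{s \in F} y_{s,0}$. Each of the $n$ stages takes time $2^{O(\lambda)}$.
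\end{proof}

\subsection{Compression}
\label{sec:compression}

This section proves Theorem~\ref{thm:compression}. Fix $t$ and a non-empty set $A \subseteq \{0,1\}^t$.

We move most points of $A$, by applications of the rule, toward a small family of \emph{cheap} words. These are the words on which a certain sequential predictor does well (Section~\ref{sec:betting}). If a word is not cheap, then the places where the predictor errs give us a free set. However, flipping one of these places changes all later predictions, so we must be able to undo the flips made at later coordinates. Section~\ref{sec:sweeping} shows how to flip many coordinates when no relevant subcube objects to many of the flips. Section~\ref{sec:active} freezes some of the coordinates so that this is always the case when we undo. Section~\ref{sec:assembling} puts the pieces together.

\subsubsection{Betting}
\label{sec:betting}

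Let $H$ be a list of at most $mn+2$ words in $\{0,1,*\}^t$, called \emph{gamblers}, which includes $0^t$ and $1^t$. Let $R \subseteq [t]$ be a set of \emph{active} coordinates. We define \emph{legal} binary words, and the \emph{wealth} of each gambler at each legal word.

The empty word is legal, and there each gambler has wealth $1/|H|$. Let $c$ be a legal word of length $i-1 < t$. For $b \in \{0,1\}$, let $u_b > 0$ be the total wealth at $c$ of the gamblers $g$ with $g_i = b$. The \emph{default} $d(c)$ is $0$ if $u_0 \ge u_1$, and $1$ otherwise. Put $u = \min(u_0,u_1)$, and let $\pi \ge 1$ be the largest integer such that
\[
 (3/2)^\pi \le 3/2 + 1/u .
\]
\begin{itemize}
\item If $i \notin R$, then the only legal extension of $c$ is by the bit $d(c)$, and no wealth changes.
\item If $i \in R$, then $cb$ is legal for both bits $b$. The gamblers with $g_i = 1-b$ lose half their wealth. If $b \ne d(c)$, then in addition the wealth of the gamblers with $g_i = b$ is multiplied by $(3/2)^\pi$. In this case $i$ is an \emph{exception} of $cb$ and of its legal extensions, with \emph{price} $\pi$.
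\end{itemize}
Let $\cost(c)$ be the total price of the exceptions of $c$, let $W(c)$ be the total wealth at $c$, and let
\[
 \Psi(c) = e^{W(c)}\, 16^{-\cost(c)}.
\]

\begin{lemma} \label{lem:betting}
Let $c$ be a legal word.
\begin{enumerate}[(a)]
\item The sum of $\Psi$ over the legal one-bit extensions of $c$ is at most $\Psi(c)$. Consequently, for every $L$, at most $3 \cdot 16^L$ legal words of any given length have cost at most $L$.
\item For each gambler $g$, the exceptions $i$ of $c$ with $g_i = c_i$ have total price at most $2(|\conf(g,c) \cap R| + \lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At an inactive coordinate, neither $W$ nor $\Psi$ changes. At an active coordinate, following the default decreases $W$ by $u/2$. An exception increases $W$ by at most $1$, since the winners gain at most $u/2+1$ and the losers lose at least $u/2$.

By maximality of $\pi$ we have $3 (3/2)^\pi > 1 + 2/u$. Also $16^\pi \ge \frac{32}{3} (3/2)^\pi \ge 3e (3/2)^\pi$. Therefore at an active coordinate,
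\[
 \frac{\Psi(c0) + \Psi(c1)}{\Psi(c)} \le e^{-u/2} + e \cdot 16^{-\pi} \le \frac{2}{u+2} + \frac{u}{u+2} = 1 .
\]
It follows that $\Psi$ sums to at most $e$ over the legal words of a given length. A word of cost at most $L$ has $\Psi \ge 16^{-L}$, and this proves (a).

Let $\sigma$ be the total price in (b). The wealth of $g$ at $c$ is $(3/2)^\sigma\, 2^{-|\conf(g,c) \cap R|} / |H|$, and it is at most $W(c) \le n+1$. Since $|H|(n+1) \le 2^\lambda$ and $\log(3/2) \ge 1/2$, we get (b).
\end{proof}

\subsubsection{Sweeping}
\label{sec:sweeping}

\begin{definition}[Dense set]
Let $q \in \{0,1\}^t$ and $\tau \ge \lambda$, and put
\[
 \mathcal P = \{ \conf(s,q) \cup \{i\} : s \in F,\ |\conf(s,q)| \le \tau,\ i \in [t] \}.
\]
A set $Z \subseteq [t]$ is \emph{$(q,\tau)$-dense} if for every probability distribution $\mu$ on $Z$, some $P \in \mathcal P$ has $\mu(P) > \eps$.
\end{definition}

The empty set is vacuously dense, and subsets of dense sets are dense.

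\begin{lemma} \label{lem:dense}
Every $(q,\tau)$-dense set has size at most $(\tau+1)/\eps$, and there are $2^{O(\tau/\eps)}$ such sets.
\end{lemma}
\begin{proof}
For the first claim, take $\mu$ to be uniform.

For the second, use Lemma~\ref{lem:betting} with $R = [t]$. The gamblers are $0^t$, $1^t$, and for each $P \in \mathcal P$ the word $g^P$ which is $1$ on $P$ and $*$ elsewhere. Let $c$ be the indicator vector of a dense set $Z$, and let $\sigma$ be the total price of the exceptions of $c$ which lie in $Z$. If $\sigma > 0$, then by density the exceptions in $P \cap Z$ have total price more than $\eps\sigma$ for some $P \in \mathcal P$. The gambler $g^P$ agrees with $c$ on these exceptions, and has at most $\tau+1$ conflicts with $c$. Hence $\sigma \le 2(\tau+1+\lambda)/\eps$.

The gambler $0^t$ agrees with $c$ on the remaining exceptions, so their total price is at most $2(|Z|+\lambda)$. Thus $\cost(c) = O(\tau/\eps)$, and Lemma~\ref{lem:betting}(a) bounds the number of such $c$.
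\end{proof}

\begin{lemma} \label{lem:sweep}
Let $p,q \in \{0,1\}^t$ and $\tau \ge \lambda$. Suppose that every $s \in F$ with $\conf(s,q) \subseteq \Delta(p,q)$ satisfies $|\conf(s,q)| \le \tau$. Then $p$ is generated in $2^{O(\tau/\eps)}$ steps by the points $q \oplus Z$, where $Z \subseteq \Delta(p,q)$ is $(q,\tau)$-dense.
\end{lemma}
\begin{proof}
Let $D = \Delta(p,q)$ and
\[
 \mathcal Y = \{ Z \cup (D \setminus [j]) : 0 \le j \le t,\ Z \subseteq D \cap [j] \text{ is dense} \}.
\]
This family contains $D$, and has size $2^{O(\tau/\eps)}$ by Lemma~\ref{lem:dense}. We claim that the points $q \oplus Y$ for $Y \in \mathcal Y$, listed by increasing $|Y|$, form the required sequence.

If $Y$ is dense, there is nothing to check. Otherwise, let $j$ be minimal such that $X = Y \cap [j]$ is not dense. Then $j \in X$ and $X \setminus \{j\}$ is dense. Moreover, $j$ exceeds any index witnessing $Y \in \mathcal Y$, so $Y \setminus [j-1] = D \setminus [j-1]$. Hence
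\[
 Y \setminus \{j\} = (X \setminus \{j\}) \cup (D \setminus [j]), \qquad
 Y \setminus \{i\} = (X \setminus \{i,j\}) \cup (D \setminus [j-1]) \quad (i \in X \setminus \{j\}),
\]
and all of these sets belong to $\mathcal Y$.

It remains to show that $X$ is free at $q \oplus Y$. Since $X$ is not dense, some distribution $\mu$ on $X$ has $\mu(P) \le \eps$ for all $P \in \mathcal P$. Let $i \in X$ and $s \in F_i(q \oplus Y)$. Then $s$ is consistent with $q \oplus (Y \setminus \{i\})$, so
\[
 \conf(s,q) = \supp(s) \cap (Y \setminus \{i\}) \subseteq D .
\]
By hypothesis, $\conf(s,q) \cup \{i\}$ belongs to $\mathcal P$. It contains $\supp(s) \cap X$, and so $\mu(\supp(s)) \le \eps$.
\end{proof}

\subsubsection{Choosing the active coordinates}
\label{sec:active}

For $s \in F$ and $i \in \supp(s) \cap [t]$, let $s^{(i)}$ be the word $s_1 \ldots s_t$ with its $i$'th symbol flipped. From now on, the gamblers are the words $s^{(i)}$ together with $0^t$ and $1^t$. Put
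\[
 \ell = \lambda + 4, \qquad L = 2(\ell+\lambda)/\eps .
\]
Given $R$, call a word \emph{cheap} if it is legal and has cost at most $L$. Call $a \in A$ \emph{good} if every $s \in F$ with $\conf(s,a) \subseteq R$ satisfies $|\conf(s,a)| \le \ell$.

\begin{lemma} \label{lem:active}
There is a set $R \subseteq [t]$ with the following properties.
\begin{enumerate}[(a)]
\item At least three quarters of the points of $A$ are good.
\item For every cheap $c \in \{0,1\}^t$ and every $s \in F$, we have $|\conf(s,c)| \le 3|\conf(s,c) \cap R| + 11L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We decide for $j = 1,\dots,t$ in turn whether $j \in R$. The legal words of length $j$, their costs, wealths and defaults depend only on $R \cap [j]$.

For a legal word $c$ of length $j$ and $s \in F$, consider the coordinates $i \le j$ at which $s$ opposes the default, that is, $s_i = 1 - d(c_1 \ldots c_{i-1})$. Let $\alpha(s,c)$ count those outside $R$, and let $\beta(s,c)$ count those inside $R$. Define
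\[
 \Gamma_j = \frac{1}{|A|} \sum_{\substack{a \in A,\ s \in F \\ \conf(s,a) \cap [j] \subseteq R}} 2^{|\conf(s,a) \cap [j]|}
 \;+\; \sum_{\substack{c \in \{0,1\}^j \text{ cheap} \\ s \in F}} \Psi(c)\, (3/2)^{\alpha(s,c)}\, 2^{-\beta(s,c)} .
\]
Then $\Gamma_0 = (1+e)m < 4m$.

We claim that the two possible values of $\Gamma_{j+1}$ average to at most $\Gamma_j$. A summand of the first sum is unchanged unless $j+1 \in \conf(s,a)$. In that case it doubles if $j+1 \in R$, and disappears otherwise. For the second sum, note that prefixes of cheap words are cheap. By Lemma~\ref{lem:betting}(a), passing from $c$ to its cheap extensions does not increase the total of $\Psi$, whichever choice we make. The remaining factor is unchanged unless $s_{j+1} = 1-d(c)$. In that case it is multiplied by $1/2$ if $j+1 \in R$, and by $3/2$ otherwise. This proves the claim, and so we can choose $R$ with $\Gamma_t < 4m$.

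A point which is not good contributes more than $2^\ell/|A| \ge 16m/|A|$ to $\Gamma_t$. This gives (a).

For (b), the summand of $(c,s)$ shows that $16^{-L} (3/2)^\alpha 2^{-\beta} < 4m \le 2^\ell$, and so $\alpha \le 2(\beta + 4L + \ell)$. Since $c$ follows the default outside $R$, we have $\alpha = |\conf(s,c) \setminus R|$. Each coordinate counted by $\beta$ is a conflict or an exception, and $c$ has at most $L$ exceptions. Hence $\beta \le |\conf(s,c) \cap R| + L$. As $2\ell \le L$, we get (b).
\end{proof}

\subsubsection{Assembling the sequence}
\label{sec:assembling}

\begin{proof}[Proof of Theorem~\ref{thm:compression}]
Take $R$ from Lemma~\ref{lem:active}, and let
\[
 B_0 = \{ c \oplus Z : c \in \{0,1\}^t \text{ is cheap},\ Z \text{ is $(c,14L)$-dense} \}.
\]
Lemmas~\ref{lem:betting} and~\ref{lem:dense} bound $|B_0|$ by $3 \cdot 16^L \cdot 2^{O(L/\eps)} = 2^{O(\lambda/\eps^2)}$. This bound does not depend on $A$, and we let $K$ be twice the bound. Let $B$ consist of $B_0$ and of the points of $A$ which are not good. If $|A| \le 2K$, then $|B| \le K/2 + |A|/4 \le K$.

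It suffices to show that $B_0$ generates each good point in $2^{O(\lambda/\eps^2)}$ steps, since we can then concatenate the sequences. Fix a good point $a$, and let $Q = \{a \oplus Y : Y \subseteq R\}$.

\paragraph{Undoing flips}
For $p,h \in Q$, say that $p$ is \emph{beyond} $h$ if $\Delta(a,h) \subseteq \Delta(a,p)$. We claim that for $s \in F$,
\begin{equation} \label{eq:beyond}
 \text{if $p$ is beyond $h$ and $\conf(s,h) \subseteq \Delta(p,h)$, then $|\conf(s,h)| \le \ell$.}
\end{equation}
Indeed, $h$ agrees with $a$ on $\Delta(p,h)$, so
\[
 \conf(s,h) \subseteq \conf(s,a) \subseteq \conf(s,h) \cup \Delta(a,h) \subseteq R,
\]
and $a$ is good. By~\eqref{eq:beyond} and Lemma~\ref{lem:sweep}, every point beyond $h$ is generated in $2^{O(\lambda/\eps)}$ steps by
\[
 N(h) = \{ h \oplus Z : Z \subseteq R \setminus \Delta(a,h) \text{ is $(h,\ell)$-dense} \}.
\]
The set $N(h)$ has size $2^{O(\lambda/\eps)}$, and its points are themselves beyond $h$.

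\paragraph{Stations}
For $h \in Q$, let $\hat h \in \{0,1\}^t$ be the unique legal word which agrees with $h$ on $R$. Call $h$ a \emph{station} if
\begin{enumerate}[(i)]
\item $h_i = a_i$ for every exception $i$ of $\hat h$, and
\item for some $0 \le j \le t$, the word $\hat h_1 \ldots \hat h_j$ is cheap, and $h_i = a_i$ for all $i > j$.
\end{enumerate}
A station is determined by the cheap word in (ii), so there are at most $3(t+1)16^L$ stations. The point $a$ is a station, and $a \in N(a)$.

Order the stations lexicographically: $h'$ \emph{precedes} $h$ if at the first coordinate where they differ, it is $h'$ that differs from $a$. We will show that for each station $h$, each $p \in N(h)$ is generated in $2^{O(\lambda/\eps^2)}$ steps by $B_0$ together with the sets $N(h')$ of the preceding stations. Concatenating these sequences in order then generates $a$ from $B_0$, as required. There are two cases.

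\paragraph{The word $\hat h$ is cheap}
Write $p = h \oplus Z$. Then $\Delta(p,\hat h) \cap R = Z$, and $|Z| \le (\ell+1)/\eps \le L$ by Lemma~\ref{lem:dense}. By Lemma~\ref{lem:active}(b), every $s \in F$ with $\conf(s,\hat h) \subseteq \Delta(p,\hat h)$ has $|\conf(s,\hat h)| \le 14L$. Lemma~\ref{lem:sweep}, with $q = \hat h$ and $\tau = 14L$, generates $p$ from $B_0$.

\paragraph{The word $\hat h$ is not cheap}
List the exceptions of $\hat h$ in increasing order, and let $X \subseteq R$ be the shortest initial segment whose total price exceeds $L$. By (i), the words $a$, $h$ and $\hat h$ agree on $X$. For $i \in X$, let
\[
 h^i = h_1 \ldots h_{i-1}\, (1-a_i)\, a_{i+1} \ldots a_t \in Q .
\]
The legal word corresponding to $h^i$ agrees with $\hat h$ before coordinate $i$, and follows the default at $i$. Its prefix of length $i$ is cheap, by the choice of $X$. Hence $h^i$ satisfies (i) and (ii), and it precedes $h$. Note also that $\Delta(a,h^i) \subseteq \Delta(a,h) \cup \{i\}$.

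If $p_i \ne a_i$ for some $i \in X$, then $p$ is beyond $h^i$, and so it is generated by $N(h^i)$.

Otherwise $p$ agrees with $a$ on $X$. For each $i \in X$, the point $p \oplus i$ is then beyond $h^i$, and so it is generated by $N(h^i)$. We finish by showing that $X$ is free at $p$, with $\mu$ proportional to the prices. Let $i \in X$ and $s \in F_i(p)$. Since $s$ is consistent with $p \oplus i$, which is beyond $h$, \eqref{eq:beyond} gives $|\conf(s,h)| \le \ell$. The gambler $s^{(i)}$ is consistent with $p$, so it agrees with $\hat h$ on $X \cap \supp(s)$. Furthermore, $\conf(s^{(i)},\hat h) \cap R \subseteq \conf(s,h)$. By Lemma~\ref{lem:betting}(b), the total price of $X \cap \supp(s)$ is at most $2(\ell+\lambda) = \eps L$. The total price of $X$ exceeds $L$, so $\mu(\supp(s)) \le \eps$.

\paragraph{Running time}
Cheap words are closed under taking prefixes, so they can be listed by extending them one bit at a time. All wealths have the form $(3/2)^\sigma 2^{-j}/|H|$ with integers $\sigma,j = O(n+\lambda)$. When choosing $R$, it is enough to evaluate $\Gamma_j$ to within $1/(10n)$, since $\Gamma_0 < 3.75m$. Dense sets are closed under taking subsets, so they can be listed by adding one element at a time. A linear program tests density, and supplies $\mu$ when the test fails. All other steps above are explicit, and so the construction takes time $2^{O(\lambda/\eps^2)}$.
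\end{proof}

\section{Subcube covers of bounded multiplicity}
\label{sec:covers}

Disjointness entered the proof only through Lemma~\ref{lem:rule}. In this section we relax it.

\begin{definition}[Multiplicity]
The set $F$ is a \emph{cover of multiplicity at most $k$} if every point of $\{0,1\}^n$ lies in at least one and at most $k$ of its subcubes.
\end{definition}

Using such covers in place of partitions gives the system \textsc{Hitting}$[k]$, which was p-simulated by Extended Frege in~\cite{FHRSV}.

\begin{theorem} \label{thm:covers}
If $F$ is a cover of multiplicity at most $k$, then the corresponding CNF has a DNF resolution refutation which can be constructed in time $(mn)^{O(k^6)}$. In particular, DNF resolution p-simulates \textsc{Hitting}$[k]$ for every constant $k$.
\end{theorem}

Before proving the theorem, we generalize the inference ($*$).

\begin{lemma} \label{lem:distribute}
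Let $C,D_0,\dots,D_j$ be DNFs, where the $D_i$ are non-empty. Suppose that whenever we choose one term from each $D_i$, their conjunction contains either two opposite literals or a term of $C$. Then $C$ can be derived from $C \lor D_0,\dots,C \lor D_j$ in size polynomial in $n$, $j$, $|C|$ and $\prod_i |D_i|$.
\end{lemma}
\begin{proof}
Repeated $\land$-introduction gives the disjunction of $C$ and of all these conjunctions. By $\land$-elimination, each conjunction turns into a term of $C$ or into a term $x \land \bar x$. The latter is removed by a cut with an axiom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $\eps = \frac{1}{6k^2(k+1)}$, and read $\Cov(p)$ as a DNF, with $T_{s,t}$ in place of $y_{s,t}$. We show that if $X$ is free at $p \in \{0,1\}^t$, then $\Cov(p)$ can be derived from the lines $\Cov(p \oplus i)$, $i \in X$, in time $2^{O(k^6\lambda)}$. Since also $1/\eps^2 = O(k^6)$, the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} then go through unchanged.

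For a family $\mathcal G$ of subsets of $F$, write
\[
 T(\mathcal G) = \bigvee_{S \in \mathcal G} \bigwedge_{s \in S} T_{s,t}.
\]
Take the list of Lemma~\ref{lem:sample}, of length $r = O(k^3\lambda)$, and let $\mathcal S_u(b)$ be the family of $b$-element subsets of $F_{i_u}(p)$. For each vector $\kappa$ with entries $\kappa_{j,u} \in \{0,\dots,k\}$, indexed by the players of Lemma~\ref{lem:protocol}, we derive
\[
 E_\kappa = \Cov(p) \lor \bigvee_{j,u} T\bigl(\mathcal S_u(\kappa_{j,u}+1)\bigr).
\]
This suffices. Indeed, any $k+1$ members of $F_{i_u}(p)$ are consistent with $p \oplus i_u$ but have no common point, so their terms contain opposite literals. When all entries of $\kappa$ equal $k$, we can therefore delete the additional terms of $E_\kappa$ and obtain $\Cov(p)$.

We proceed by induction on the sum of the entries. If some $\kappa_{j,u}$ is $0$, then $E_\kappa$ is a weakening of $\Cov(p \oplus i_u)$. Otherwise, decreasing the entry $(j,u)$ by one gives an earlier line, which we weaken to
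\begin{equation} \label{eq:premise}
 E_\kappa \lor T\bigl(\mathcal S_u(\kappa_{j,u})\bigr).
\end{equation}
We may thus assume that all families $\mathcal S_u(\kappa_{j,u})$ are non-empty.

Run the protocol of Lemma~\ref{lem:protocol}. The input of player $(j,u)$ is a set $S \in \mathcal S_u(\kappa_{j,u})$, and the player uses the set of all $v$ such that some member of $S$ mentions $i_v$. This set has size at most $3k\eps r = \frac{r}{2k(k+1)}$. For a node $\nu$ reached by the product of non-empty families $\mathcal G_{j,u}$, we derive
\[
 C_\nu = E_\kappa \lor \bigvee_{j,u} T\bigl(\mathcal S_u(\kappa_{j,u}) \setminus \mathcal G_{j,u}\bigr),
\]
which at the root is $E_\kappa$.

At a leaf with output $u_0,\dots,u_k$, the lines $C_\nu \lor T(\mathcal G_{j,u_j})$ are weakenings of lines of the form~\eqref{eq:premise}. Choose any $S_j \in \mathcal G_{j,u_j}$ and $s_j \in S_j$. The subcube $s_j$ mentions $i_{u_j}$, but no $i_{u_{j'}}$ with $j' \ne j$. Hence $s_0,\dots,s_k$ are distinct, and all of them are consistent with $p \oplus \{i_{u_0},\dots,i_{u_k}\}$. They have no common point, so their terms contain opposite literals. Lemma~\ref{lem:distribute} gives $C_\nu$.

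At a node where $\mathcal G_{j,u}$ is split into non-empty parts $\mathcal G$ and $\mathcal G'$, the children supply $C_\nu \lor T(\mathcal G')$ and $C_\nu \lor T(\mathcal G)$. If $S \in \mathcal G$ and $S' \in \mathcal G'$, then $S \cup S'$ has more than $\kappa_{j,u}$ elements. The conjunction of the corresponding terms therefore contains a term of $E_\kappa$, and Lemma~\ref{lem:distribute} gives $C_\nu$ again.

There are $(k+1)^{(k+1)r}$ vectors $\kappa$. Each protocol tree has $2^{O(k^2 \log(k+1) r)}$ nodes, and each node takes time $2^{O(k^2\lambda)}$. The total is $2^{O(k^6\lambda)}$.
\end{proof}

\end{document}
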